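\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\db}{\bar\partial}
\newcommand{\bW}{\overline{W}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Sym}{Sym}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{Formality of $3$-Sasakian manifolds of higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact $3$-Sasakian manifold with $b_2\geq 2$ is non-formal, whatever its dimension. This was known in dimension $7$. We show that the converse holds in dimension $11$ and fails in dimension $15$, where we characterize the formal manifolds and exhibit a simply connected non-formal one with $b_2=1$. The main step is that, up to degree $2n$, the cohomology of a compact $3$-Sasakian manifold of dimension $4n+3$ is a free module over the symmetric algebra of its second cohomology group.
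\end{abstract}

\maketitle

\section{Introduction}

A Riemannian manifold $(N,g)$ of dimension $4n+3$ is \emph{$3$-Sasakian} when the cone metric $dr^2+r^2g$ on $N\times\RR^+$ is hyperk\"ahler. Such a metric $g$ is Einstein with positive scalar curvature. If $N$ is compact, it carries a locally free action of $\mathrm{Sp}(1)$ whose quotient is a quaternionic K\"ahler orbifold. The quotient by a circle subgroup is a K\"ahler--Einstein orbifold, the \emph{twistor space} of $N$. We refer to \cite{BG} for the general theory.

The basic restriction on the topology of a compact $3$-Sasakian manifold is due to Galicki and Salamon \cite{GS}: its odd Betti numbers vanish up to degree $2n+1$. The second Betti number can be arbitrary in dimension $7$ \cite{BGMR}, and there are examples with $b_2\geq2$ in dimensions $11$ and $15$ \cite{BGM98}.

Compact K\"ahler manifolds are formal \cite{DGMS}, but compact Sasakian manifolds need not be \cite{BFMT}. Fern\'andez, Ivanov and Mu\~noz \cite{FIM} proved that a simply connected compact $3$-Sasakian manifold of dimension $7$ is formal exactly when $b_2\leq1$. Their argument rests on the intersection form of the $4$-dimensional quaternionic K\"ahler quotient. In higher dimensions, Fern\'andez, Mu\~noz and S\'anchez \cite{FMS} showed that the homogeneous $3$-Sasakian manifolds are formal. Together with the proof of the LeBrun--Salamon conjecture announced in \cite{OAI}, this covers the case where the quaternionic K\"ahler quotient is smooth; we do not use either result. Zhou \cite{Zhou} proved that a sphere bundle over a compact formal manifold is formal if and only if its Bianchi--Massey tensor \cite{CN} vanishes. To evaluate that tensor one needs the cohomology ring of the base, which is not known for a general quaternionic K\"ahler orbifold.

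Our main result is the following. Manifolds are connected, though not necessarily simply connected, and cohomology has real coefficients unless otherwise stated.

\begin{theorem}\label{th:main}
Let $N$ be a compact $3$-Sasakian manifold of dimension $4n+3\geq7$.
\begin{enumerate}[\rm (i)]
\item If $b_2(N)\geq2$, then $N$ is non-formal. More precisely, for any linearly independent $\alpha,\beta\in H^2(N)$ there is $p\in H^{2n}(N)$ such that the Massey product $\la\alpha,p,\beta\ra$ is defined, has no indeterminacy, and is non-zero.
\item If $b_2(N)\leq1$ and $b_{2j}(N)=b_2(N)$ for $1\leq j\leq (n+1)/2$, then $N$ is formal. In particular, in dimensions $7$ and $11$, $N$ is formal if and only if $b_2(N)\leq1$.
\item In dimension $15$, $N$ is formal if and only if $b_2(N)\leq1$ and $\la a,b,c\ra=0$ for all $a,b,c\in H^4(N)$.
\end{enumerate}
\end{theorem}

The last condition in (iii) cannot be dropped, so the criterion of \cite{FIM} does not extend to dimension $15$.

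\begin{theorem}\label{th:example}
There is a simply connected compact $3$-Sasakian manifold of dimension $15$ with $b_2=1$ which is non-formal.
\end{theorem}

The manifold is one of the circle reductions constructed by Boyer, Galicki and Piccinni \cite{BGP}. Theorem \ref{th:main} depends on a new restriction on the cohomology ring, which has no content in dimension $7$.

\begin{theorem}\label{th:free}
Let $N$ be a compact $3$-Sasakian manifold of dimension $4n+3\geq7$, and put $V=H^2(N)$. Let $C$ be a graded complement of $V\cdot H^*(N)$ in $H^{\leq2n}(N)$. Then the product map
$$
\Sym(V)\otimes C\longrightarrow H^*(N)
$$
is an isomorphism in degrees $\leq2n$. In particular, for $1\leq j\leq n$, the map $\Sym^jV\to H^{2j}(N)$ is injective and
$$
b_{2j}(N)\geq\binom{b_2(N)+j-1}{j}.
$$
\end{theorem}

The bound is sharp: by a computation of Bielawski \cite{Bi}, equality holds for the $3$-Sasakian quotients of spheres by tori. The injectivity statement is a counterpart of Verbitsky's theorem on the subalgebra generated by $H^2$ of a compact hyperk\"ahler manifold \cite{Ve96}, although the proof is different. We use the harmonic $2$-forms of $N$ to enlarge the cotangent bundle of the cone to another bundle with hyperholomorphic connection. A vanishing theorem for the exterior powers of this bundle then gives the exactness of a Koszul complex.

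\section{Models and Massey products}\label{sec:models}

We collect what we need from rational homotopy theory; see \cite{DGMS,FM}. A \emph{model} of a manifold $M$ is a commutative differential graded algebra over $\RR$ joined to the de Rham algebra of $M$ by a chain of quasi-isomorphisms. The manifold is \emph{formal} if $(H^*(M),0)$ is a model.

Let $a,b,c$ be closed elements of even degree in a model, with $ab=dy$ and $bc=dy'$. Their \emph{Massey product} is
$$
\la a,b,c\ra=[\,a\,y'-y\,c\,],
$$
taken modulo the \emph{indeterminacy} $a\cdot H^{|b|+|c|-1}(M)+c\cdot H^{|a|+|b|-1}(M)$. It depends only on the three cohomology classes, it can be computed in any model, and it vanishes if $M$ is formal.

To prove formality we use the following criterion.

\begin{theorem}[\cite{FM}]\label{th:FM}
Let $M$ be a compact orientable manifold of dimension $2s+1$, with minimal model $(\bigwedge W,d)$. Suppose that $W^{\leq s}=W'\oplus W''$ as graded vector spaces, where $d$ is zero on $W'$ and injective on $W''$. If every closed element of the ideal generated by $W''$ in $\bigwedge W^{\leq s}$ is exact in $\bigwedge W$, then $M$ is formal.
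\end{theorem}

Let now $M$ be compact and orientable of dimension $4n+3$, with $b_j(M)=0$ for odd $j\leq2n+1$. By duality, $b_j(M)=0$ for even $j\geq2n+2$. Assume that $S$ is a polynomial algebra on generators of even degrees $\leq 2n$, and that $S\to H^*(M)$ is an algebra map which is bijective in degrees $\leq2n$. Then the minimal model of $M$ is generated, in degrees $\leq2n+1$, by the generators of $S$, which are closed, and by elements $w(f)$ of degree $2n+1$. Here $w(f)$ depends linearly on $f\in S^{2n+2}$, and $dw(f)=f$. Since $w(f)g-w(g)f$ is exact, there is a linear map
$$
\mathcal F\colon\ker\big(\Sym^2(S^{2n+2})\to S^{4n+4}\big)\longrightarrow H^{4n+3}(M),\qquad
\sum f_i\odot g_i\longmapsto\Big[\sum w(f_i)g_i\Big].
$$
This is a form of the Bianchi--Massey tensor of \cite{CN}.

\begin{lemma}\label{lem:BM}
In this situation, if $\mathcal F=0$ then $M$ is formal.
\end{lemma}

\begin{proof}
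We apply Theorem \ref{th:FM} with $s=2n+1$ and $W''=w(S^{2n+2})$. Let $y$ be a closed homogeneous element of the ideal generated by $W''$. If $|y|$ is even, then $|y|\geq4n+2$ and $y$ is exact.

If $|y|$ is odd, by Poincar\'e duality it suffices to prove that $y\sigma$ is exact for all $\sigma\in S$ of degree $4n+3-|y|$. So we may assume that $|y|=4n+3$. A product of three elements of $W''$ has larger degree, hence $y=\sum w(f_i)g_i$ with $f_i,g_i\in S^{2n+2}$. As $y$ is closed, $\sum f_ig_i=0$. Thus $[y]$ is a value of $\mathcal F$.
\end{proof}

\section{Instanton bundles on the twistor space}\label{sec:inst}

From now on $N$ is a compact $3$-Sasakian manifold of dimension $4n+3\geq7$. Let $(X,g,I,J,K)$ be its cone, in which $N=\{r=1\}$, and let $e=r\partial_r$, so that $\nabla e=\mathrm{Id}$. Types of forms and vectors refer to $I$. The fields $Ie,Je,Ke$ generate the action of $\mathrm{Sp}(1)$, and $e,Ie$ generate an action of $\CC^*$. The twistor space
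$$
Z=X/\CC^*=N/\mathrm U(1)
$$
is a compact K\"ahler orbifold of complex dimension $2n+1$. We denote its K\"ahler class by $\omega$.

A vector bundle on $Z$ means a $\CC^*$-equivariant bundle on $X$; the action on $X$ need not be effective. The sections of $\cO(t)$ are the functions on $X$ which are homogeneous of degree $t$ under $\CC^*$. This line bundle is positive for $t>0$, and we write $G(t)=G\otimes\cO(t)$. Hodge theory, the hard Lefschetz theorem and the Akizuki--Nakano theorem hold on $Z$ with the usual proofs (see \cite{Ba,BG}). The last of these says that
\begin{equation}\label{eq:nakano}
H^q(Z,\Omega^p_Z(-t))=0\qquad\text{for } t>0,\quad p+q\leq2n .
\end{equation}
We also use the following known facts.

\begin{enumerate}[(F1)]
\item $b_j(N)=0$ for odd $j\leq2n+1$ \cite{GS}. By the Gysin sequence, $H^{\rm odd}(Z)=0$ and $H^{2j}(N)=H^{2j}(Z)/\omega H^{2j-2}(Z)$ for $j\leq n$.
\item A harmonic $2$-form on $N$ is $\mathrm{Sp}(1)$-invariant and is annihilated by $Ie$, $Je$ and $Ke$. Its pull-back to $X$ is of type $(1,1)$ for $I$, $J$ and $K$ \cite{GS}.
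\item The algebra $H^*(Z)\otimes\bigwedge(x)$, with $|x|=1$ and $dx=\omega$, is a model of $N$ \cite{Ti,BBFMT}.
\end{enumerate}

\begin{definition}
An \emph{instanton bundle} is a holomorphic Hermitian bundle $G$ on $Z$ such that the curvature of its Chern connection, pulled back to $X$, is a $J$-invariant $2$-form.
\end{definition}

Exterior powers of instanton bundles are instanton bundles. The basic example is $F=\Lambda^{1,0}X$, with the Levi-Civita connection and with $\CC^*$ acting by parallel transport along its orbits. The sections of $F(-1)$ are the $(1,0)$-forms on $X$ which are invariant under $\CC^*$ in the usual sense.

Let $W_1,\dots,W_{2n+2}$ be a local unitary frame of $T^{1,0}X$. Let $i_j$ be the contraction with $\bW_j$, and let $\varepsilon_j$ be its adjoint. On the $(0,q)$-forms on $X$ with values in a bundle with connection, we define
$$
D_0=\db=\sum_j\varepsilon_j\nabla_{\bW_j},\qquad D_1=\sum_j\varepsilon_j\nabla_{J\bW_j},\qquad D_\zeta=D_0+\zeta D_1\quad(\zeta\in\CC).
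$$
If the connection is unitary, the formal adjoints are $D_0^*=-\sum i_j\nabla_{W_j}$ and $D_1^*=-\sum i_j\nabla_{JW_j}$. We put $\Box_s=D_sD_s^*+D_s^*D_s$ for $s=0,1$. These are the operators of the quaternionic Dolbeault complex, and the next lemma can be found in \cite{Ve07}.

\begin{lemma}\label{lem:box}
A connection on a bundle over $X$ has $I$- and $J$-invariant curvature if and only if $D_\zeta^2=0$ for all $\zeta$. For an instanton bundle, $\Box_0=\Box_1$.
\end{lemma}

\begin{proof}
Let $R$ be the curvature of the tensor product of the bundle with $\Lambda^{0,*}X$. The Riemannian part of $R$ is invariant under $I$ and $J$. We have
$$
2D_\zeta^2=\sum\varepsilon_j\varepsilon_l\,R(\bW_j+\zeta J\bW_j,\bW_l+\zeta J\bW_l).
$$
A $2$-form vanishes on all the spaces $\{U+\zeta JU: U\in T^{0,1}X\}$ exactly when it is invariant under $I$ and $J$. This gives the first claim. Next,
$$
\Box_0=-\sum\nabla^2_{W_j,\bW_j}-\sum\varepsilon_ji_l\,R(\bW_j,W_l),
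$$
and $\Box_1$ is obtained by applying $J$ to all the vectors in the arguments of $\nabla^2$ and $R$. The second sum is unchanged. The first one changes by $\sum R(W_j,\bW_j)$, which is zero because $R$ is $J$-invariant.
\end{proof}

For twistor spaces of smooth quaternionic K\"ahler manifolds, vanishing theorems of the following kind are due to Salamon \cite{Sa} and to Nagatomo and Nitta \cite{NN}. We need the orbifold case. We prove it on the cone, by comparing the two Laplacians as in \cite{Ve07}.

\begin{proposition}\label{prop:van}
If $G$ is an instanton bundle, then $H^q(Z,G(-t))=0$ whenever $q<t$ and $q+t\leq2n$.
\end{proposition}

\begin{proof}
Let $\iota_0$ and $\iota_1$ be the contractions with $e^{0,1}$ and $-(Je)^{0,1}$. A $(0,q)$-form on $Z$ with values in $G(-t)$ is the same as a $G$-valued $(0,q)$-form $\varphi$ on $X$ such that
\begin{equation}\label{eq:weights}
\iota_0\varphi=0,\qquad\nabla_e\varphi=-(t+q)\varphi,\qquad\nabla_{Ie}\varphi=-i(t-q)\varphi .
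\end{equation}
Write $(\cdot,\cdot)$ for the integral over $N$ of the pointwise Hermitian product. A vector field $Y$ with $\nabla_eY=-\nu Y$ satisfies $\int_N\operatorname{div}Y=(4n+3-\nu)\int_Ng(Y,e)$. We apply this to $\sum\la\psi,i_j\psi'\ra\bW_j$ and to $\sum\la\psi,i_j\psi'\ra J\bW_j$, where $\nabla_e\psi=-\lambda\psi$ and $\nabla_e\psi'=-\lambda'\psi'$. The result is
\begin{equation}\label{eq:parts}
(D_s\psi,\psi')=(\psi,D_s^*\psi')+(4n+3-\lambda-\lambda')(\psi,\iota_s\psi'),\qquad s=0,1 .
\end{equation}

The operator $D_0^*$ anticommutes with $\iota_0$, so $r^2D_0^*$ sends $G(-t)$-valued forms on $Z$ to forms of the same kind. By \eqref{eq:parts}, it is the adjoint of $\db$ on $Z$. Hence any class in $H^q(Z,G(-t))$ has a representative $\varphi$ which satisfies \eqref{eq:weights} and $D_0\varphi=D_0^*\varphi=0$. Lemma \ref{lem:box} gives $\Box_1\varphi=0$.

Since $\nabla e=\mathrm{Id}$, we have
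$$
\iota_1D_1\varphi+D_1\iota_1\varphi=\nabla_{e^{1,0}}\varphi+q\varphi=(q-t)\varphi .
$$
Put $c=2(2n+1-t-q)>0$, $\chi=D_1^*\varphi$ and $\psi=\iota_1\varphi$. The forms $D_1\varphi$ and $\chi$ are homogeneous with $\lambda=t+q+1$, and $\psi$ is homogeneous with $\lambda=t+q-1$. Three applications of \eqref{eq:parts} give
\begin{align*}
(\varphi,D_1^*D_1\varphi)&=\|D_1\varphi\|^2+c(t-q)\|\varphi\|^2+c(\varphi,D_1\psi),\\
(D_1\psi,\varphi)&=(\psi,\chi)+(c+2)\|\psi\|^2,\\
(D_1\chi,\varphi)&=\|\chi\|^2+c(\chi,\psi).
\end{align*}
Therefore
$$
0=\operatorname{Re}(\Box_1\varphi,\varphi)=\|D_1\varphi\|^2+\|\chi+c\psi\|^2+2c\|\psi\|^2+c(t-q)\|\varphi\|^2,
$$
and so $\varphi=0$.
\end{proof}

We now construct an instanton bundle out of $H^2(N)$. Let $\alpha_1,\dots,\alpha_k$ be a basis of the harmonic $2$-forms on $N$, pulled back to $X$. Define a $(0,1)$-form $a$ with values in $\operatorname{Hom}(\CC^k,F)$ by
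$$
a(U)v=\sum_lv_l\,\alpha_l(U,\cdot),\qquad U\in T^{0,1}X,\quad v\in\CC^k .
$$
For a $(0,1)$-form $B$ with values in the homomorphisms between two Hermitian bundles, put $B^\dagger(U)=B(J\overline U)^*$. Then $B^{\dagger\dagger}=-B$.

\begin{lemma}\label{lem:h}
The forms $a$ and $a^\dagger$ are annihilated by $D_0$ and $D_1$. Moreover, there is an $\mathrm{Sp}(1)$-invariant function $h$ on $X$, with values in the positive definite Hermitian $k\times k$ matrices, such that $e(h)=-2h$ and
$$
D_0D_1h=a^\dagger\wedge a .
$$
\end{lemma}

\begin{proof}
Let $\alpha=\alpha_l$, and let $U,U'\in T^{0,1}X$ and $W\in T^{1,0}X$. By (F2), every covariant derivative of $\alpha$ is of type $(1,1)$ and $J$-invariant. Hence
\begin{align*}
(\nabla_U\alpha)(U',W)-(\nabla_{U'}\alpha)(U,W)&=d\alpha(U,U',W)=0,\\
(\nabla_{JU}\alpha)(U',W)-(\nabla_{JU'}\alpha)(U,W)&=d\alpha(JU,JU',JW)=0 .
\end{align*}
These identities say that $D_0a=D_1a=0$. The same follows for $a^\dagger$, because
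$$
(D_0a^\dagger)(U,U')=-(D_1a)(J\overline U,J\overline{U'})^*,\qquad
(D_1a^\dagger)(U,U')=(D_0a)(J\overline U,J\overline{U'})^* .
$$

For a $(0,2)$-form $\gamma$, set $\Lambda\gamma=\sum\gamma(\bW_j,JW_j)$. The definitions give
$$
\Lambda(D_0D_1h)=\nabla^*\nabla h,\qquad\Lambda(a^\dagger\wedge a)=2Q,\qquad\text{where } Q=\sum_ja(\bW_j)^*a(\bW_j).
$$
Up to a positive constant, $v^*Qv$ is $|\sum v_l\alpha_l|^2$. So $Q$ is $\mathrm{Sp}(1)$-invariant and homogeneous of degree $-4$. For $v\neq0$, the function $v^*Qv$ is non-negative and not identically zero.

If a tensor $\sigma$ satisfies $\nabla_e\sigma=-\lambda\sigma$, then along $N$ we have
\begin{equation}\label{eq:sep}
\nabla^*\nabla\sigma=\nabla_N^*\nabla_N\sigma+\lambda(4n+2-\lambda)\sigma,
\end{equation}
where $\nabla_N$ is the restriction of the connection to $N$. Let $h_0$ be the unique solution of $(\Delta_N+8n)h_0=2Q$ on $N$, with $\Delta_N$ the non-negative Laplacian. Put $h=r^{-2}h_0$. This function is Hermitian and $\mathrm{Sp}(1)$-invariant, and $\nabla^*\nabla h=2Q$. By the strong maximum principle, $v^*h_0v>0$ everywhere when $v\neq0$. Thus $h$ is positive definite.

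Finally, the matrix of $(0,2)$-forms $\gamma=a^\dagger\wedge a-D_0D_1h$ satisfies $D_0\gamma=D_1\gamma=0$ and $\Lambda\gamma=0$. Since $\Lambda$ is parallel,
$$
0=\sum_j(D_1\gamma)(\bW_j,JW_j,U)=2\sum_j(\nabla_{W_j}\gamma)(\bW_j,U)=-2(D_0^*\gamma)(U).
$$
Hence $\Box_0\gamma=0$. As $X$ is K\"ahler and Ricci-flat, this means that $\nabla^*\nabla\gamma=0$. Now $\nabla_e\gamma=-4\gamma$, and for $\lambda=4$ the constant in \eqref{eq:sep} is $16n-8>0$. Integrating over $N$, we get $\gamma=0$.
\end{proof}

The forms $a$ and $a^\dagger$ satisfy \eqref{eq:weights} with $(t,q)=(1,1)$. Since $h$ is $\mathrm{Sp}(1)$-invariant, $D_1h$ satisfies \eqref{eq:weights} with $(t,q)=(2,1)$. So we can define an operator on the smooth bundle $G=\cO(-1)^k\oplus F\oplus\cO(1)^k$ over $Z$ by
\begin{equation}\label{eq:G}
\db_G=\db+A,\qquad A=\begin{pmatrix}0&a^\dagger&-D_1h\\0&0&a\\0&0&0\end{pmatrix}.
\end{equation}
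By Lemma \ref{lem:h}, $(D_\zeta+A)^2=0$ for every $\zeta$. In particular, $G$ is a holomorphic bundle, and $F$ is the cohomology of a monad $\cO(-1)^k\to G\to\cO(1)^k$. This is the Horrocks construction familiar from the ADHM theory of instantons \cite{ADHM}. The equation for $h$ is modelled on an identity of that theory, see \cite{CG}.

\begin{proposition}\label{prop:G}
With the metric $|(w,f,u)|^2=w^*h^{-1}w+|f|^2+u^*hu$, the bundle $G$ is an instanton bundle.
\end{proposition}

\begin{proof}
The metric is $\CC^*$-invariant, since $h$ has degree $-2$. On $X$ we use the components $(f,u,v)$, where $v=h^{-1}w$. In these the metric has matrix $H=\operatorname{diag}(1,h,h)$. Define matrices of $(0,1)$-forms $A_0$ and $A_1$ by
$$
HA_0=\begin{pmatrix}0&a&0\\0&0&0\\a^\dagger&-D_1h&D_0h\end{pmatrix},\qquad
HA_1=\begin{pmatrix}0&0&a\\-a^\dagger&D_1h&-D_0h\\0&0&0\end{pmatrix}.
$$
Since $TX\otimes\CC=T^{0,1}X\oplus JT^{0,1}X$, there is a unique connection $\nabla^G$ with
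$$
\nabla^G_U=\nabla_U+A_0(U),\qquad\nabla^G_{JU}=\nabla_{JU}+A_1(U),\qquad U\in T^{0,1}X .
$$
It is unitary if and only if $HA_1+(HA_0)^\dagger=D_1H$. We have $(D_0h)^\dagger=D_1h$ and $(D_1h)^\dagger=-D_0h$, so
$$
(HA_0)^\dagger=\begin{pmatrix}0&0&-a\\a^\dagger&0&D_0h\\0&0&D_1h\end{pmatrix},
$$
and the condition holds.

Next, write $(f',u',v')=(D_\zeta+A_0+\zeta A_1)(f,u,v)$. Then
\begin{align*}
hv'&=D_\zeta(hv)+a^\dagger f-(D_1h)(u+\zeta v),\\
f'&=D_\zeta f+a(u+\zeta v),\\
u'+\zeta v'&=D_\zeta(u+\zeta v).
\end{align*}
Thus the isomorphism $(f,u,v)\mapsto(hv,f,u+\zeta v)$ carries $D_\zeta+A_0+\zeta A_1$ to $D_\zeta+A$. For $\zeta=0$, this shows that $\nabla^G$ is the Chern connection of $G$. For general $\zeta$, it shows that $(D_\zeta+A_0+\zeta A_1)^2=0$. By Lemma \ref{lem:box}, the curvature of $\nabla^G$ is $J$-invariant.
\end{proof}

\section{Cohomology of $3$-Sasakian manifolds}\label{sec:coh}

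Put $E=F(-1)$. Let $\cK\subset G(-1)$ be the holomorphic subbundle formed by the first two summands in \eqref{eq:G}. Identifying $\CC^k$ with $V_\CC=H^2(N,\CC)$, we have exact sequences
$$
0\to\cO(-2)^k\to\cK\to E\to0,\qquad 0\to\cK\to G(-1)\to V_\CC\otimes\cO\to0 .
$$

\begin{lemma}\label{lem:K}
For $p+q\leq2n$ there are isomorphisms
$$
H^q(Z,\Lambda^p\cK)\cong H^q(Z,\Lambda^pE)\cong
\begin{cases}H^{2p}(N,\CC)&\text{if } p=q,\\0&\text{if } p\neq q,\end{cases}
$$
which are compatible with products up to sign.
\end{lemma}

\begin{proof}
Contraction with $e^{1,0}$ gives an exact sequence
\begin{equation}\label{eq:euler}
0\to\Omega^p_Z\to\Lambda^pE\to\Omega_Z^{p-1}\to0 .
\end{equation}
It is split smoothly by the product with $\partial\log r^2$, so its connecting map is a non-zero multiple of the product with $\omega$. By hard Lefschetz,
$$
H^q(Z,\Lambda^pE)=H^{p,q}(Z)/\omega H^{p-1,q-1}(Z)\qquad\text{for } p+q\leq2n .
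$$
This space vanishes for $q<p$, by Proposition \ref{prop:van} applied to $\Lambda^pF$ with $t=p$. By conjugation, it also vanishes for $q>p$. Together with (F1), this gives the second isomorphism.

The kernel of $\Lambda^p\cK\to\Lambda^pE$ has a filtration whose quotients are sums of bundles $(\Lambda^{p-i}E)(-2i)$ with $i\geq1$. By \eqref{eq:euler} and \eqref{eq:nakano}, these have no cohomology in degrees $q$ and $q+1$. This gives the first isomorphism. Both are induced by maps of exterior algebras.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:free}]
We may assume that $k=b_2(N)\geq1$. Fix $1\leq p\leq n$. Propositions \ref{prop:van} and \ref{prop:G}, applied to $\Lambda^pG$ with $t=p$, give
\begin{equation}\label{eq:key}
H^{p-1}\big(Z,\Lambda^p(G(-1))\big)=0 .
\end{equation}
As a smooth bundle, $\Lambda^p(G(-1))=\bigoplus_i\Lambda^{p-i}\cK\otimes\Lambda^iV_\CC$. Its Dolbeault operator is $\db_{\cK}+\sum_l\tilde a_l\wedge\partial_l$. Here $\partial_l$ is the contraction with the $l$-th coordinate on $V_\CC$, and $\tilde a_l$ is the $\cK$-valued form given by the $l$-th column of $(-D_1h,a)$. The image of $[\tilde a_l]$ in $H^1(Z,E)=V_\CC$ is $[\alpha_l]$, up to a universal sign.

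This double complex gives a spectral sequence with first terms
$$
T(i,q)=H^q(Z,\Lambda^{p-i}\cK)\otimes\Lambda^iV_\CC .
$$
Its $m$-th differential goes from position $(i,q)$ to position $(i-m,q+1)$, and the terms with a given $q$ converge to $H^q(Z,\Lambda^p(G(-1)))$. By Lemma \ref{lem:K}, when $q\leq p$ the term $T(i,q)$ vanishes unless $q=p-i$. Up to signs, the first differentials at position $(1,p-1)$ form the complexification of the Koszul complex
\begin{equation}\label{eq:koszul}
H^{2p-4}(N)\otimes\Lambda^2V\longrightarrow H^{2p-2}(N)\otimes V\longrightarrow H^{2p}(N).
\end{equation}
No higher differential leaves that position. None arrives at it, because $T(i,p-2)=0$ for $i\geq3$. So \eqref{eq:key} implies that \eqref{eq:koszul} is exact in the middle.

In other words, $\operatorname{Tor}_1^{\Sym V}(H^{\rm even}(N),\RR)$ vanishes in degrees $\leq2n$. The map $\Sym(V)\otimes C\to H^{\rm even}(N)$ is onto, and it is bijective modulo $V$. If $L$ is its kernel, then $L/VL$ is this $\operatorname{Tor}$ group. Hence $L$ vanishes in degrees $\leq2n$. The last assertions follow from $1\in C$.
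\end{proof}

\section{Formality in higher dimensions}\label{sec:formal}

For $j\leq n$, let $P^{2j}\subset H^{2j}(Z)$ be the primitive cohomology. By (F1), we may identify it with $H^{2j}(N)$. The pairing
$$
(p,p')_j=\int_Zp\,p'\,\omega^{2n+1-2j}
$$
is non-degenerate on $P^{2j}$. To avoid confusion, we write $\smile$ for the product in $H^*(N)$, and we use juxtaposition for the product in $H^*(Z)$.

\begin{lemma}\label{lem:delta}
Let $\alpha\in P^2$. For every $p\in P^{2n}$ there is a unique $\delta_\alpha p\in P^{2n-2}$ such that $\alpha p=\omega^2\delta_\alpha p$. If $\alpha\neq0$, then $\delta_\alpha\colon P^{2n}\to P^{2n-2}$ is surjective.
\end{lemma}

\begin{proof}
Write $\alpha p=\sum_{i\geq0}\omega^{i+1}p_i$, with $p_i\in P^{2n-2i}$. We have $\omega^2p=0$, while $\omega^{i+3}$ is injective on $P^{2n-2i}$ for $i\geq2$. Hence $p_i=0$ for $i\geq2$.

An element of $\mathrm{Sp}(1)$ which normalizes $\mathrm U(1)$ and inverts it induces a map of $Z$ that sends $\omega$ to $-\omega$. It acts trivially on $H^*(N)$, since $\mathrm{Sp}(1)$ is connected, and therefore on each $P^{2j}$. So it fixes $\alpha p$ and changes the sign of $\omega p_0$. Thus $p_0=0$, and we take $\delta_\alpha p=p_1$.

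For $y\in P^{2n-2}$ we have
$$
(\delta_\alpha p,y)_{n-1}=\int_Z\alpha\,p\,y\,\omega=(p,\alpha\smile y)_n .
$$
So $\delta_\alpha$ is the transpose of the product by $\alpha$ from $H^{2n-2}(N)$ to $H^{2n}(N)$. That map is injective by Theorem \ref{th:free}.
\end{proof}

The Massey product in Theorem \ref{th:main}(i) turns out to be a commutator of raising and lowering operators. The argument that it is non-zero is suggested by M\"oller's lower bound for cubature formulas with a centrally symmetric weight, in its operator form (see \cite{Mo,DX}).

\begin{proof}[\bf Proof of Theorem \ref{th:main}]
(i) Let $\alpha,\beta\in P^2$ be linearly independent. By Lemma \ref{lem:delta}, we can choose $p\in P^{2n}$ such that $\delta_\beta p$ is the class $\alpha^{\smile(n-1)}\in H^{2n-2}(N)$. In the model (F3),
$$
\alpha p=d(x\omega\,\delta_\alpha p),\qquad p\beta=d(x\omega\,\delta_\beta p).
$$
Hence the Massey product is defined, and
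$$
\la\alpha,p,\beta\ra=[\,x\omega\,(\alpha\,\delta_\beta p-\beta\,\delta_\alpha p)\,].
$$
It has no indeterminacy, because $H^{2n+1}(N)=0$.

The model has no non-zero exact elements of odd degree, and $\omega$ is injective on $H^{2n}(Z)$. So if the Massey product were zero, we would have $\alpha\,\delta_\beta p=\beta\,\delta_\alpha p$ in $H^{2n}(Z)$. Pulling back to $N$, we would get
$$
\alpha^{\smile n}\in\beta\smile H^{2n-2}(N).
$$
This contradicts Theorem \ref{th:free}, since $\beta$ does not divide $\alpha^n$ in $\Sym(V)$.

\smallskip
(ii) Let $C$ be as in Theorem \ref{th:free}, and let $c_1,\dots,c_m$ be a homogeneous basis of its part of positive degree, with $|c_l|=2d_l$. Let $S$ be the polynomial algebra on $V$ and the $c_l$. The hypothesis and Theorem \ref{th:free} give $d_l>(n+1)/2$. So the products $c_lc_{l'}$ have degree greater than $2n+2$, and $S\to H^*(N)$ is bijective in degrees $\leq2n$.

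If $V=0$, then $S^{2n+2}=0$. If $V=\la\alpha\ra$, then $S^{2n+2}$ has the basis formed by $\alpha^{n+1}$ and the $\alpha^{n+1-d_l}c_l$. The products of two elements of this basis are pairwise distinct monomials. In both cases the domain of $\mathcal F$ is zero, and $N$ is formal by Lemma \ref{lem:BM}. For $n\leq2$ the hypothesis reduces to $b_2(N)\leq1$, and the converse is (i).

\smallskip
(iii) Let $n=3$. As $H^7(N)=H^8(N)=0$, the Massey product of any three classes of degree $4$ is defined and has no indeterminacy. The conditions are necessary, by (i).

Conversely, assume that they hold. Let $S$ be the polynomial algebra on $V\oplus C^4\oplus C^6$. By Theorem \ref{th:free}, $S\to H^*(N)$ is bijective in degrees $\leq6$. Since $\dim V\leq1$, the space $S^4$ has a basis of algebraically independent elements, and
$$
S^8=\Sym^2(S^4)\oplus V\cdot C^6 .
$$
Grade $\Sym^2(S^8)\to S^{16}$ by the degree in the variables from $C^6$. This map is injective in degrees $1$ and $2$. So its kernel is that of $\Sym^2\Sym^2(S^4)\to\Sym^4(S^4)$. The latter is spanned by the elements $ab\odot cy-bc\odot ay$, with $a,b,c,y\in S^4$. On such an element, $\mathcal F$ takes the value
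$$
[\,w(ab)\,cy-w(bc)\,ay\,]=-\la a,b,c\ra\smile y=0 .
$$
Therefore $N$ is formal by Lemma \ref{lem:BM}.
\end{proof}

\subsection*{A $15$-dimensional non-formal $3$-Sasakian manifold with $b_2=1$}

We recall the description of the simply connected homogeneous $3$-Sasakian manifold
$$
M=\mathrm{SO}(8)/(\mathrm{SO}(4)\times\mathrm{Sp}(1)),
$$
of dimension $19$ (see \cite{BGM94,Sw}). It is the set of triples $(X_1,X_2,X_3)$ in $\mathfrak{so}(8)$ which are conjugate to the standard basis of a root subalgebra $\mathfrak{su}(2)$. Its twistor space $Y$ is the projectivized minimal nilpotent orbit of $\mathfrak{so}(8,\CC)$, and the projection $M\to Y$ sends a triple to $[X_2+iX_3]$.

Write the roots as $\pm\lambda_i\pm\lambda_j$, with $0\leq i<j\leq3$. Let $\rho$ be the element of the Cartan subalgebra with $\lambda_i(\rho)=i$, and call $\theta(\rho)$ the \emph{height} of a root $\theta$. No root has height zero. The circle $S^1$ generated by $\rho$ acts on $M$. Up to a constant, its moment map $\mu=(\mu_1,\mu_2,\mu_3)$ is given by $\mu_s=\la X_s,\rho\ra$. We put
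$$
N=\mu^{-1}(0)/S^1 .
$$
This is the reduction with weights $(0,1,2,3)$ in \cite[Theorem D]{BGP}. Theorem \ref{th:example} follows from the next statement.

\begin{theorem}
The space $N$ is a simply connected compact $3$-Sasakian manifold of dimension $15$, with $b_2=1$ and $b_4=b_6=3$. It has a non-zero Massey product of three classes of degree $4$.
\end{theorem}

\begin{proof}
\emph{Smoothness.} We include a short verification. The positive roots of even height are $\lambda_2\pm\lambda_0$ and $\lambda_3\pm\lambda_1$. Those of height divisible by $3$ are $\lambda_3\pm\lambda_0$ and $\lambda_2+\lambda_1$. The only remaining one of height greater than $1$ is $\lambda_3+\lambda_2$. In each of these lists the roots are mutually orthogonal. So the centralizer in $\mathfrak{so}(8)$ of an element of prime order of $S^1$ is the sum of an abelian algebra and commuting root subalgebras.

A triple fixed by such an element must span one of these summands, because the squared norms of its projections add up. But $\rho$ is not orthogonal to any root subalgebra, so $\mu\neq0$ at the triple. Thus $S^1$ acts freely on $\mu^{-1}(0)$. By the reduction theorem of \cite{BGM94}, $N$ is a compact $3$-Sasakian manifold of dimension $15$.

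\smallskip
\emph{Cohomology in low degrees.} The locus $Y'=\{\mu_2=\mu_3=0\}$ is a hyperplane section of $Y$. It is smooth, of complex dimension $8$, since no non-zero nilpotent element commutes with $\rho$. The function $\mu_1$ is a moment map for $S^1$ on $Y'$. The twistor space of $N$ is $Z=Y_0/S^1$, where $Y_0=Y'\cap\mu_1^{-1}(0)$.

The fixed points of $S^1$ in $Y'$ are the $24$ root spaces. We normalize $\mu_1$ so that its value at the point $\theta$ is $\theta(\rho)$. The tangent weights there are $-\eta(\rho)$, where $\eta$ runs over the eight roots with $\la\eta,\theta^\vee\ra=1$. These roots form four pairs with sum $\theta$. So if $\theta(\rho)>0$, at least four of them have positive height, and the Morse index of $\mu_1$ at $\theta$ is at least $8$. The same holds for $-\mu_1$ if $\theta(\rho)<0$.

By Morse theory and the Lefschetz hyperplane theorem, the pair $(Y,Y_0)$ is $7$-connected. Then so is $(M,\mu^{-1}(0))$, and hence $N$ is connected and simply connected. Moreover, $H^j_{S^1}(Y)\to H^j(Z)$ is an isomorphism for $j\leq6$.

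The isotropy algebra of $Y$ is $\mathfrak u(1)\oplus\mathfrak{su}(2)^3$. By Borel's theorem, $H^*_{S^1}(Y)$ is generated by the generator $t$ of $H^2(BS^1)$, the equivariant Euler class $\omega$ of $M\to Y$, and the equivariant Pontryagin classes $z_1,z_2,z_3$ of the three bundles associated with the $\mathfrak{su}(2)$ summands. There is just one generating relation in degrees $\leq6$. We use the same letters for the images in $H^*(Z)$. There $\omega$ is a non-zero multiple of the K\"ahler class, so it can be used in (F3).

Let $\{i,j,k,l\}=\{0,1,2,3\}$ and $\epsilon=\pm1$. At the fixed point $\theta=\pm(\lambda_i+\epsilon\lambda_j)$, with $\omega$ suitably normalized, these classes restrict to
$$
\omega=\theta(\rho)\,t,\qquad z_1=(i-\epsilon j)^2t^2,\qquad z_2=(k+\epsilon l)^2t^2,\qquad z_3=(k-\epsilon l)^2t^2 .
$$
The equivariant Euler class of $T_\theta Y'$ is $m_\theta t^8$, where
$$
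m_\theta=(i^2-k^2)(i^2-l^2)(j^2-k^2)(j^2-l^2).
$$
The relation is $\omega^2+z_1+z_2+z_3=28t^2$. Dividing by $\omega$, we find $b_2(N)=1$ and $b_4(N)=b_6(N)=3$.

Put $\Omega=\omega^2$ and $s=t^2$. Let $U_0$ be the plane of the classes $\sum c_iz_i$ with $\sum c_i=0$, and let $U=\la\Omega,s\ra\oplus U_0$. Then
\begin{equation}\label{eq:H6}
H^6(Z)=\omega U+tU .
\end{equation}

\smallskip
\emph{Intersection numbers.} We use Kalkman's localization formula for circle quotients \cite{Ka}. It says that, for $\gamma\in H^{14}_{S^1}(Y')$, the integral of its image over $Z$ is a fixed non-zero multiple of
$$
\Phi(\gamma)=\sum_{\theta(\rho)>0}\frac{4320}{m_\theta}\,\gamma(\theta),
$$
where $\gamma(\theta)t^7$ is the restriction of $\gamma$ to $\theta$. The twelve positive roots give the following table. Each column with three roots stands for the three possible positions of the exceptional entry of $(z_1,z_2,z_3)$.
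{\small
$$
\begin{array}{c|cccccc}
\text{number of roots}&1&3&1&3&1&3\\ \hline
\omega&5&1&1&3&4&2\\
(z_1,z_2,z_3)&(1,1,1)&(25,1,1)&(9,9,9)&(1,9,9)&(4,4,4)&(16,4,4)\\
4320/m_\theta&5&5&27&27&-32&-32
\end{array}
$$}%
If $\gamma$ is a polynomial in $\Omega$, $s$ and the $z_i$, then $\Phi(t\gamma)=0$. Indeed, the summands are even in $\theta$, so $\Phi(t\gamma)$ is proportional to the localization sum over all the fixed points of $Y'$. That sum vanishes because $14<\dim_\RR Y'$. The table gives
$$
\Phi(\omega\Omega^js^{3-j})=42-192\cdot4^j+243\cdot9^j-128\cdot16^j+25\cdot25^j,
$$
that is,
$$
\Phi(\omega s^3)=-10,\quad\Phi(\omega\Omega s^2)=38,\quad\Phi(\omega\Omega^2s)=-490,\quad\Phi(\omega\Omega^3)=31238 .
$$
For $u=\sum c_iz_i$ and $u'=\sum c_i'z_i$ in $U_0$, it gives $\Phi(\omega u\,\Omega^js^{2-j})=0$ and
\begin{align*}
\Phi(\omega s\,uu')&=(2880+5184-9216)\textstyle\sum c_ic_i'=-1152\sum c_ic_i',\\
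\Phi(\omega\Omega\,uu')&=(2880+9\cdot5184-4\cdot9216)\textstyle\sum c_ic_i'=12672\sum c_ic_i' .
\end{align*}
It follows that $11su+\Omega u$ and $274s^2+85\Omega s+\Omega^2$ pair to zero with the right-hand side of \eqref{eq:H6}. By Poincar\'e duality, we obtain in $H^8(Z)$ the relations
$$
su=-\tfrac1{11}\,\Omega u,\qquad s^2=-\tfrac1{274}\,\Omega\,(85s+\Omega).
$$

\smallskip
\emph{The Massey product.} Take $u=z_1-z_2$. In the model (F3),
$$
su=d\big(-\tfrac1{11}\,x\omega u\big),\qquad s^2=d\big(-\tfrac1{274}\,x\omega(85s+\Omega)\big).
$$
Therefore
$$
\la s,s,u\ra=\Big[x\omega\Big(-\tfrac1{11}\,su+\tfrac1{274}(85s+\Omega)u\Big)\Big]
=\Big(\frac1{121}-\frac{37}{1507}\Big)[\,x\omega^3u\,].
$$
The coefficient is non-zero, and $\omega^3u\neq0$ because $\Phi(\omega^3u^2)\neq0$. The model has no non-zero exact elements of odd degree, and there is no indeterminacy since $H^7(N)=0$. Hence $\la s,s,u\ra\neq0$.
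\end{proof}

\begin{remark}
In dimensions $\geq19$, Theorem \ref{th:main} gives a necessary condition and a sufficient condition for formality, and we do not know whether a non-formal example with $b_2\leq1$ exists. Nor do we know any $3$-Sasakian manifold with $b_2\geq2$ in those dimensions; by \cite{BGM98}, none is a quotient of a sphere by a torus. Theorems \ref{th:main} and \ref{th:free} show that such a manifold would be non-formal and would have $b_{2j}\geq j+1$ for all $j\leq n$.
\end{remark}

\end{document}
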